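\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Airy difference profile via Burke's theorem]{Fractal geometry of the Airy difference profile via Burke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In scaled Brownian last passage percolation, consider the difference in weight between two maximizing paths that start at fixed, distinct points and share a variable endpoint. Basu, Ganguly and Hammond proved that every weak limit of this difference profile is continuous, non-decreasing, and locally constant off a set of Hausdorff dimension one-half. We give a short proof whose only input, apart from textbook properties of Brownian motion, is Burke's theorem for a single Brownian queue. On any compact interval, and with probability as close to one as we wish, the increments of the profile are dominated by those of the running maximum of a Brownian motion with drift. Both bounds on the dimension are derived from this domination. Line ensembles, random matrix estimates and the construction of the Airy sheet are not used.
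\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{KPZ universality and random Cantor functions}
A last passage percolation [LPP] model attaches random energies to directed paths and maximizes the energy over paths with given endpoints. For models in the Kardar-Parisi-Zhang [KPZ] class, the maximum over a journey of length $n$ fluctuates by order $n^{1/3}$, and decorrelates when an endpoint moves by order $n^{2/3}$. Viewed on these scales as a function of both endpoints, it has a limit known as the Airy sheet.

Basu, Ganguly and Hammond~\cite{BGH} showed that the difference of two sections of this sheet is a random Cantor function, increasing on a set of dimension one-half. The purpose of this article is to give an elementary proof of their theorem. We define the model, discuss earlier work, and then state the result.

\subsection{Brownian last passage percolation: paths and energies}
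The \emph{environment} is a sequence $B_0,B_1,\ldots$ of independent two-sided standard Brownian motions. Let $n\in\N$. A \emph{path} from $s$ to $t\ge s$ is a list $s=t_0\le t_1\le\cdots\le t_{n+1}=t$. Its \emph{energy} is the sum in the formula
\[
M(s,t)=\max\,\sum_{k=0}^n\big(B_k(t_{k+1})-B_k(t_k)\big),
\]
where the maximum is over all paths from $s$ to $t$. We suppress the dependence of $M$ on $n$.

\subsection{Scaled coordinates: weights and their difference profile}
Write $\bar x=2n^{2/3}x$. For $y\ge x-n^{1/3}/2$, the scaled energy, or \emph{weight}, is
\[
W_n(x,y)=2^{-1/2}n^{-1/3}\big(M(\bar x,n+\bar y)-2n-(\bar y-\bar x)\big).
\]
The \emph{difference profile} is
\[
Z_n(z)=W_n(1,z)-W_n(-1,z),\qquad z\ge 1-n^{1/3}/2,
\]
extended continuously to $\R$ by a constant on the left. It is a random element of the space $\mathcal C$ of continuous real functions on $\R$, which carries the topology of locally uniform convergence.

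\subsection{Earlier approaches: line ensembles and stationary models}
The proof in~\cite{BGH} rests on Hammond's estimates for the modulus of continuity of weights~\cite{H1} and for the rarity of disjoint maximizing paths~\cite{H2}, both obtained from the Brownian Gibbs property, and on tail bounds for the top GUE eigenvalue. Ganguly and Hegde~\cite{GH} and Dauvergne~\cite{D} gave further proofs, in which the Pitman transform exhibits the limiting profile as a running maximum. They show more than we do, namely local absolute continuity with respect to Brownian local time. The argument of~\cite{GH} uses the description of the Airy sheet through the Airy line ensemble~\cite{DOV,SV} and the Gibbs property of that ensemble~\cite{CH}; that of~\cite{D} uses the extended directed landscape~\cite{DZ}.

Our tools come instead from the study of stationary LPP. Comparison of point-to-point increments with stationary ones is due to Cator and Pimentel~\cite{CP}. Bal\'azs, Busani and Sepp\"al\"ainen~\cite{BBS}, and then Busani and Ferrari~\cite{BF}, sandwiched exponential LPP between two jointly stationary models. These two papers are the closest precedents for our method; in particular, \cite{BF} finds the exponent one-half for the probability of non-coalescence near a short interval. The queueing construction of jointly stationary models goes back to~\cite{FM,FS}. Its Brownian form is the two-component marginal of the stationary horizon of Busani~\cite{Bus} and Sepp\"al\"ainen and Sorensen~\cite{SS2}; see also~\cite{BSS}. To locate maximizers we use an identity of Rains~\cite{R} in the manner of Emrah, Janjigian and Sepp\"al\"ainen~\cite{EJS}, a method adapted to Brownian LPP in~\cite[Section 3.4]{S}.

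We claim none of these tools as new, and we prove the cases that we need. Our contribution is to observe that they yield the whole theorem. Applied on a large interval, the sandwich bounds $Z_n$ by a process whose law does not depend on $n$, and this bound gives both the sparsity of the points of increase and H\"older continuity. Applied after a rotation of the environment, the same comparison shows that the limit is not constant.

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 1.1]{BGH}}]\label{t.main}
Let $Z$ be any weak limit point in $\mathcal C$ of the sequence $Z_n$, and let $E$ be the set of points that have no neighbourhood on which $Z$ is constant. Almost surely,
\begin{enumerate}
\item $Z$ is continuous and non-decreasing;
\item $Z$ is constant near Lebesgue almost every point;
\item $E$ has Hausdorff dimension one-half.
\end{enumerate}
\end{theorem}

By~\cite[Theorem 1.3]{DOV}, $W_n$ converges in law, locally uniformly, to the parabolic Airy sheet $W$ (in the present normalization). The theorem therefore applies to $z\mapsto W(1,z)-W(-1,z)$. This convergence plays no part in the proof.

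\section{Stationary profiles, singly and in pairs; and an overview of the argument}

We first recall Burke's theorem. We then state two propositions about stationary profiles, explain how they will be used, and record two deterministic lemmas.

\subsection{Burke's theorem}
A \emph{Brownian motion of drift $a$} is a random continuous function $f$ on $\R$ such that $f(t)-f(0)-at$ is a two-sided standard Brownian motion. Nothing is required of $f(0)$, and \emph{independence of random functions always means independence of their increments}. Define
\[
(f\star g)(t)=\sup_{s\le t}\big(f(s)+g(t)-g(s)\big).
\]
Adding constants to $f$ and $g$ does not affect the increments of $f\star g$. Repeated products are read from left to right, so that
\begin{equation}\label{e.F}
F=f\star B_0\star\cdots\star B_n\qquad\text{is given by}\qquad F(t)=\sup_{s\le t}\big(f(s)+M(s,t)\big).
\end{equation}

\begin{theorem}[{\cite{HW}, \cite[Theorem 4]{OY}}]\label{t.burke}
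Let $f$ and $B$ be independent Brownian motions of drifts $a>0$ and $0$. Set $f'=f\star B$ and $B'=f+B-f'$.
\begin{enumerate}
\item The functions $f'$ and $B'$ are independent Brownian motions of drifts $a$ and $0$.
\item For each $t\in\R$, the variable $f'(t)-f(t)$ is exponential of rate $a$, and is independent of the increments of $f'$ on $(-\infty,t]$.
\end{enumerate}
\end{theorem}

In the notation of~\cite{OY}, reviewed in~\cite[Appendix C]{SS1}, the queue length is $f'-f$, and the outputs $d$ and $e$ have the increments of $at-f'(t)$ and $B'(t)$. The exponential law is the familiar one: the all-time maximum of a Brownian motion started at zero, with variance two and drift $-a$, is exponential of rate $a$.

Let $f$ be a Brownian motion of drift $a>0$ that is independent of the environment. Put $f_0=f$ and $f_{k+1}=f_k\star B_k$. By part (1), each $f_k$, and in particular $F=f_{n+1}$, is a Brownian motion of drift $a$. Fix $t$ and put $q_k=f_{k+1}(t)-f_k(t)$. The variables $q_{k+1},\ldots,q_n$ are determined by $B_{k+1},\ldots,B_n$ and the increments of $f_{k+1}$ on $(-\infty,t]$. By part (2), $q_k$ is independent of these data. Hence
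\begin{equation}\label{e.gamma}
F(t)-f(t)\ \text{ is a sum of $n+1$ independent exponential variables of rate $a$.}
\end{equation}

\subsection{Two properties of stationary profiles}
Fix $\lambda\in\R$ and let $n>|\lambda|^3$. When $f$ is as above with $a=1+\lambda n^{-1/3}$, we call
\[
H_n(z)=2^{-1/2}n^{-1/3}\big(F(n+\bar z)-F(n)-\bar z\big)
\]
a \emph{stationary profile of parameter $\lambda$}. It is a Brownian motion of drift $2^{1/2}\lambda$. Throughout, $o(1)$ and $O(\cdot)$ refer to the limit $n\to\infty$ with the scaled parameters held fixed.

\begin{proposition}[Comparison]\label{p.compare}
Let $x,\lambda\in\R$ and $r>0$, and let $H_n$ be a stationary profile of parameter $\lambda$. Each of the following events has probability at least $1-e^{-r^3}-o(1)$:
\begin{enumerate}
\item $H_n-W_n(x,\cdot)$ is non-decreasing on $[x-\lambda+2r,\infty)$;
\item $H_n-W_n(x,\cdot)$ is non-increasing on $[x-n^{1/3}/2,\,x-\lambda-2r]$.
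\end{enumerate}
\end{proposition}

For $\lambda>0$, let $X$ be a two-sided Brownian motion of variance two and drift $2^{3/2}\lambda$, and set
\begin{equation}\label{e.S}
S_\lambda(z)=\max_{u\le z}X(u)-\max_{u\le0}X(u).
\end{equation}

\begin{proposition}[Coupling]\label{p.couple}
Let $\lambda>0$ and $n>\lambda^3$. There are stationary profiles $H_n^+$ and $H_n^-$ of parameters $\lambda$ and $-\lambda$, built from the same environment, such that $H_n^+-H_n^-$ has the law of $S_\lambda$.
\end{proposition}

These propositions are proved in Subsections~\ref{s.couple} and~\ref{s.compare}.

\subsection{An outline of the proof}
On a given compact interval, and for large $\lambda$, the first proposition traps the increments of both $W_n(-1,\cdot)$ and $W_n(1,\cdot)$ between those of $H_n^-$ and $H_n^+$. By the second, $Z_n$ then grows no faster than a Brownian running maximum. It can increase only at Brownian record times, which gives the upper bound on dimension. It is also H\"older continuous of every order below one-half, and a non-constant function of this regularity cannot do all its growing on a set of dimension less than one-half.

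\subsection{Last passage basics}
The first lemma is the standard path crossing inequality.

\begin{lemma}\label{l.cross}
If $s\le s'$, then $M(s',\cdot)-M(s,\cdot)$ is non-decreasing on $[s',\infty)$.
\end{lemma}
{\bf Proof.} Let $s'\le t\le t'$. Take maximizing paths from $s$ to $t'$ and from $s'$ to $t$. Their coordinatewise minimum is a path from $s$ to $t$, and their coordinatewise maximum is a path from $s'$ to $t'$. Energy is a sum of functions of single coordinates, so the new pair has the same total energy as the old. Thus $M(s,t)+M(s',t')\ge M(s,t')+M(s',t)$. \qed

The second says that the Pitman transform preserves last passage values across two lines; compare~\cite{BBO} and~\cite[Section 4]{DOV}.

\begin{lemma}\label{l.swap}
Let $f,B\in\mathcal C$ satisfy $f(t)-B(t)\to-\infty$ as $t\to-\infty$. Set $f'=f\star B$ and $B'=f+B-f'$. Then $g\star f\star B=g\star B'\star f'$ for every function $g$.
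\end{lemma}
{\bf Proof.} Put $D=f-B$ and $m(t)=\max_{s\le t}D(s)$, so that $f'=B+m$ and $B'=f-m$. By definition,
\begin{align*}
(g\star f\star B)(t)&=\sup_{s\le t}\Big(g(s)-f(s)+B(t)+\max_{[s,t]}D\Big),\\
(g\star B'\star f')(t)&=\sup_{s\le t}\Big(g(s)-f(s)+B(t)+m(s)+m(t)+\max_{[s,t]}(D-2m)\Big).
\end{align*}
It suffices to show that $\max_{[s,t]}(D-2m)=\max_{[s,t]}D-m(s)-m(t)$. This is clear if $m(s)=m(t)$. Otherwise $\max_{[s,t]}D=m(t)$, and the right side equals $-m(s)$. On $[s,t]$ we have $D-2m\le-m\le-m(s)$, with equality at the first point of this interval at which $D$ takes the value $m(s)$. \qed

\section{The proof of the main theorem}

Throughout this section, $Z$ is the weak limit of $Z_n$ along some subsequence.

{\bf Proof of Theorem~\ref{t.main}: (1).} Each $Z_n$ is non-decreasing by Lemma~\ref{l.cross}, and the non-decreasing functions form a closed subset of $\mathcal C$.

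{\bf (2).} A set of dimension less than one is Lebesgue null, so this follows from (3).

{\bf (3).} The upper and lower bounds are proved in Subsections~\ref{s.upper} and~\ref{s.lower}. \qed

Both bounds depend on the next result.

\begin{proposition}[Domination]\label{p.dom}
Let $K,r>0$ and $\lambda=K+1+2r$. There is a coupling of $Z$ and $S_\lambda$ under which, with probability at least $1-2e^{-r^3}$,
\begin{equation}\label{e.dom}
0\le Z(v)-Z(u)\le S_\lambda(v)-S_\lambda(u)\qquad\text{whenever }-K\le u\le v\le K.
\end{equation}
\end{proposition}
{\bf Proof.} Take $H_n^\pm$ from Proposition~\ref{p.couple}. By Proposition~\ref{p.compare}, with probability at least $1-2e^{-r^3}-o(1)$, the function $H_n^+-W_n(1,\cdot)$ is non-decreasing on $[-K,K]$ and $H_n^--W_n(-1,\cdot)$ is non-increasing there. On this event their difference $(H_n^+-H_n^-)-Z_n$ is non-decreasing on $[-K,K]$. As $Z_n$ is also non-decreasing, \eqref{e.dom} then holds for the pair $(Z_n,H_n^+-H_n^-)$.

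Along our subsequence, the first component of this pair converges in law and the second has the fixed law of $S_\lambda$. The pairs are thus tight, and converge along a further subsequence to a coupling of $Z$ and $S_\lambda$. Since~\eqref{e.dom} defines a closed subset of $\mathcal C\times\mathcal C$, the portmanteau theorem completes the proof. \qed

\subsection{The dimension is at most one-half}\label{s.upper}
Let $\lambda>0$ and $\mu=2^{3/2}\lambda$. In the notation of~\eqref{e.S}, $S_\lambda$ is non-constant on $[z,z+\e]$ exactly when
\[
\max_{u\le z}X(u)-X(z)<\max_{z\le u\le z+\e}X(u)-X(z).
\]
The two sides are independent. The left is exponential of rate $\mu$, so its density is at most $\mu$. The right has mean at most $2\e^{1/2}+\mu\e$. Therefore
\begin{equation}\label{e.half}
\PP\big(S_\lambda\text{ is non-constant on }[z,z+\e]\big)\le\mu\big(2\e^{1/2}+\mu\e\big).
\end{equation}

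Fix $K\in\N$ and $d>1/2$. For $\zeta\in\mathcal C$, let $N_j(\zeta)$ count the closed dyadic intervals of length $2^{-j}$ in $[-K,K]$ on which $\zeta$ is non-constant. By~\eqref{e.half}, $\sum_{j\ge0}2^{-jd}N_j(S_\lambda)$ has finite mean. When~\eqref{e.dom} holds, $N_j(Z)\le N_j(S_\lambda)$ for all $j$. Thus $\sum_{j\ge0}2^{-jd}N_j(Z)$ is finite with probability at least $1-2e^{-r^3}$ for every $r$, and hence almost surely.

The intervals counted by $N_j(Z)$ cover $E\cap(-K,K)$, and $2^{-jd}N_j(Z)\to0$. This set therefore has zero $d$-dimensional Hausdorff measure. Letting $K\to\infty$ and $d\downarrow1/2$ along sequences, we find that $\dim E\le1/2$ almost surely.

\subsection{The dimension is at least one-half}\label{s.lower}
We state one more fact, deduce the lower bound, and then prove the fact.

\begin{proposition}[Growth]\label{p.grow}
Almost surely, $Z(z)\to\pm\infty$ as $z\to\pm\infty$.
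\end{proposition}

For $u\le v$, we have $0\le S_\lambda(v)-S_\lambda(u)\le\max_{[u,v]}X-X(u)$. So $S_\lambda$, like $X$, is almost surely locally H\"older continuous of every order $\alpha\in(0,1/2)$. Since $K$ and $r$ are arbitrary in Proposition~\ref{p.dom}, the same is true of $Z$.

Fix such a realization of $Z$, and use Proposition~\ref{p.grow} to choose $K$ with $Z(K)>Z(-K)$. The function $Z$ is constant on each of the countably many components of the open set $\R\setminus E$. The image of $E\cap[-K,K]$ under $Z$ thus contains all but countably many points of $[Z(-K),Z(K)]$. If $E\cap[-K,K]$ is covered by countably many sets $U_i\subseteq[-K,K]$, it follows that
\[
0<Z(K)-Z(-K)\le\sum_i\operatorname{diam}Z(U_i)\le C\sum_i(\operatorname{diam}U_i)^\alpha,
\]
where $C$ is the $\alpha$-H\"older constant of $Z$ on $[-K,K]$. Hence $\dim E\ge\alpha$ for every $\alpha<1/2$, as required.

{\bf Proof of Proposition~\ref{p.grow}.} Replace $B_k(t)$ by $B_{n-k}(n)-B_{n-k}(n-t)$ for $0\le k\le n$. This rotation preserves the law of the environment. It turns $M(s,t)$ into $M(n-t,n-s)$, and so turns $W_n(x,y)$ into $W_n(-y,-x)$. For fixed $x$ and large $n$, then,
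\begin{equation}\label{e.rotate}
Z_n(-x)\quad\text{has the law of}\quad W_n(x,-1)-W_n(x,1).
\end{equation}
Apply Proposition~\ref{p.compare}(1) with $x=-3r-1$ and $\lambda=-r$, so that $x-\lambda+2r=-1$. With probability at least $1-e^{-r^3}-o(1)$, the right side of~\eqref{e.rotate} is at least $H_n(-1)-H_n(1)$. The latter variable has mean $2^{3/2}r$ and variance two. Chebyshev's inequality and the portmanteau theorem give
\[
\PP\big(Z(3r+1)\ge r\big)\ge1-e^{-r^3}-r^{-2}.
\]
Proposition~\ref{p.compare}(2), with $x=3r+1$ and $\lambda=r$, gives the same lower bound for $\PP\big(Z(-3r-1)\le-r\big)$. Now let $r\to\infty$ and use the monotonicity of $Z$. \qed

It remains to prove the two propositions about stationary profiles.

\subsection{Coupling two stationary profiles}\label{s.couple}

{\bf Proof of Proposition~\ref{p.couple}.} Let $a_\pm=1\pm\lambda n^{-1/3}$. Take Brownian motions $f$ and $g$ of drifts $a_-$ and $a_+$, independent of each other and of the environment. Subtracting $a_-t$ from both $f(t)$ and $g(t)$ subtracts it from $(g\star f)(t)$, so Theorem~\ref{t.burke}(1) shows that $g\star f$ is a Brownian motion of drift $a_+$. It too is independent of the environment. Thus
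\[
F=f\star B_0\star\cdots\star B_n\qquad\text{and}\qquad G=g\star f\star B_0\star\cdots\star B_n
\]
define stationary profiles $H_n^-$ and $H_n^+$ of parameters $-\lambda$ and $\lambda$.

We now move $f$ to the right end of the product that defines $G$. Set $f_0=f$, $f_{k+1}=f_k\star B_k$ and $B_k'=f_k+B_k-f_{k+1}$. For $k=0,\ldots,n$ in turn, replace the adjacent pair $(f_k,B_k)$ by $(B_k',f_{k+1})$ in the list
\[
g,\ B_0',\ldots,B_{k-1}',\ f_k,\ B_k,\ldots,B_n.
\]
By Lemma~\ref{l.swap}, each replacement preserves the $\star$-product of the list. By Theorem~\ref{t.burke}(1), the entries remain independent Brownian motions, with two drifts exchanged. The final list is $g,B_0',\ldots,B_n',F$. Hence
\[
G=g'\star F,\qquad\text{where }g'=g\star B_0'\star\cdots\star B_n'
\]
is a Brownian motion of drift $a_+$ that is independent of $F$. In other words,
\[
G(t)-F(t)=\max_{s\le t}\,(g'-F)(s).
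\]
The process $X(z)=2^{-1/2}n^{-1/3}(g'-F)(n+\bar z)$ is a Brownian motion of variance two and drift $2^{3/2}\lambda$, and $H_n^+-H_n^-$ is the right side of~\eqref{e.S} for this $X$. \qed

\subsection{Comparing a weight profile with a stationary one}\label{s.compare}

{\bf Proof of Proposition~\ref{p.compare}.} The events in question depend only on the increments of $f$ and of the environment, whose joint law is translation invariant. We may therefore take $x=0$ and $f(s)=\beta(s)+as$, where $a=1+\lambda n^{-1/3}$ and $\beta$ is a standard two-sided Brownian motion with $\beta(0)=0$. For $b>0$ and $t\ge0$, set
\[
L_b(t)=\sup_{s\le0}\big(\beta(s)+bs+M(s,t)\big),\qquad
R_b(t)=\max_{0\le s\le t}\big(\beta(s)+bs+M(s,t)\big).
\]
Note that $L_b$ is non-increasing in $b$, that $R_b$ is non-decreasing in $b$, and that $F=\max\{L_a,R_a\}$ on $[0,\infty)$ by~\eqref{e.F}.

\emph{Step 1: reduction to a single endpoint.} By Lemma~\ref{l.cross}, $L_a-M(0,\cdot)$ is a supremum of non-increasing functions, and so is non-increasing. Similarly $R_a-M(0,\cdot)$ is non-decreasing, being a supremum of non-decreasing functions over a growing set. It follows that $F-M(0,\cdot)$ is non-decreasing on $[t,\infty)$ if $R_a(t)\ge L_a(t)$, and is non-increasing on $[0,t]$ if $L_a(t)\ge R_a(t)$.

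Up to an additive constant, $H_n(z)-W_n(0,z)$ is a positive multiple of $F(n+\bar z)-M(0,n+\bar z)$. Writing $t=n+\bar y$, it is thus enough to prove that
\begin{align}
\PP\big(L_a(t)\ge R_a(t)\big)&\le e^{-r^3}+o(1)\qquad\text{when }y=-\lambda+2r,\label{e.left}\\
\PP\big(R_a(t)\ge L_a(t)\big)&\le e^{-r^3}+o(1)\qquad\text{when }y=-\lambda-2r.\label{e.right}
\end{align}
Put $h=rn^{-1/3}$, and take $n$ so large that $t>0$ and $a>2h$. We now drop the argument $t$.

\emph{Step 2: an exponential moment.} For $b,c>0$, let $V_{b,c}=\max\{L_b,R_c\}$. We claim that
\begin{equation}\label{e.rains}
\E\,e^{(b-c)V_{b,c}}=e^{\phi(b)-\phi(c)},\qquad\text{where }\phi(b)=(n+1)\log b+b^2t/2.
\end{equation}
Adding the drift $c-b$ to $\beta$ on $[0,t]$ turns $V_{b,b}$ into $V_{b,c}$. The Cameron-Martin formula therefore gives
\[
\E\,e^{(b-c)V_{b,c}}=\E\exp\big\{(b-c)\big(V_{b,b}-\beta(t)\big)-(b-c)^2t/2\big\}.
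\]
By~\eqref{e.gamma}, $V_{b,b}-\beta(t)-bt$ is a sum of $n+1$ independent exponential variables of rate $b$. The right side thus equals $(b/c)^{n+1}\exp\{(b-c)bt-(b-c)^2t/2\}$, which is~\eqref{e.rains}.

We will need the second difference $\Delta(c)=\phi(c+h)-2\phi(c)+\phi(c-h)$. When $c=1+\nu n^{-1/3}$ with $\nu$ fixed,
\begin{equation}\label{e.delta}
\begin{split}
\Delta(c)&=h^2t+(n+1)\log\big(1-h^2/c^2\big)\\
&=h^2\big(t-(n+1)c^{-2}\big)+O(n^{-1/3})=2r^2(y+\nu)+o(1).
\end{split}
\end{equation}

\emph{Step 3: the Cauchy-Schwarz inequality.} To prove~\eqref{e.left}, take $c=a-h$, so that $y+\nu=r$. If $L_a\ge R_a$, then $L_c\ge L_a\ge R_a=R_{c+h}\ge R_{c-h}$, and so $V_{c,c-h}=V_{c,c+h}$. By~\eqref{e.rains},
\[
\PP(L_a\ge R_a)\le\E\,e^{h(V_{c,c-h}-V_{c,c+h})/2}
\le\big(\E\,e^{hV_{c,c-h}}\;\E\,e^{-hV_{c,c+h}}\big)^{1/2}=e^{-\Delta(c)/2}.
\]
To prove~\eqref{e.right}, take $c=a+h$, so that $y+\nu=-r$. If $R_a\ge L_a$, then $R_c\ge R_a\ge L_a=L_{c-h}\ge L_{c+h}$, and so $V_{c+h,c}=V_{c-h,c}$. In the same way,
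\[
\PP(R_a\ge L_a)\le\big(\E\,e^{hV_{c+h,c}}\;\E\,e^{-hV_{c-h,c}}\big)^{1/2}=e^{\Delta(c)/2}.
\]
By~\eqref{e.delta}, both bounds converge to $e^{-r^3}$. \qed

\end{document}
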